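\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfK}{\mathfrak{K}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\nInd}{n-Ind}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
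\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Simple supercuspidal $L$-packets via intertwining operators]{Simple supercuspidal $L$-packets of quasi-split classical groups via poles of intertwining operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Oi's description of the $L$-packets and the endoscopic lifts of simple supercuspidal representations of symplectic and quasi-split even special orthogonal groups over a $p$-adic field, for every odd $p$.
The proof evaluates one matrix coefficient of a standard intertwining operator.
This coefficient is a geometric series, and its pole exhibits a constituent of the $L$-parameter.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to reprove the main theorem of \cite{Oi} by one direct computation, which is common to all the groups involved.

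We begin with the setting.
Let $F$ be a $p$-adic field with residue field $k$, where $p\neq2$.
Let $\G$ be one of the quasi-split groups
\[
\Sp_{2n}\ (n\geq1),\qquad \SO_{2n}^{\mu},\quad \SO_{2n+2},\quad \SO_{2n+2}^{\ur}\ (n\geq2),
\]
and put $G:=\G(F)$.
The three orthogonal groups correspond to a ramified quadratic character $\mu$, the trivial character $\one$, and the nontrivial unramified quadratic character $\mu_{\ur}$ of $F^{\times}$, respectively.
We call this character $\mu_{\G}$, and put $\mu_{\G}:=\one$ for $\Sp_{2n}$.
Arthur \cite{Art} attaches to each irreducible tempered representation of $G$ an $L$-parameter $\phi$.
It is an orthogonal representation of $W_{F}\times\SL_{2}(\C)$ with determinant $\mu_{\G}$, whose dimension is $2n+1$, $2n$, $2n+2$, $2n+2$ in the four cases.
The representations with parameter $\phi$ form an \textit{$L$-packet}, and the representation of the general linear group with parameter $\phi$ is its \textit{endoscopic lift}.
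For orthogonal groups, representations are taken up to conjugation by the full orthogonal group.

The \textit{simple supercuspidal representations} of Gross--Reeder \cite{GR} and Reeder--Yu \cite{RY} are compactly induced from explicit characters.
We label them as in \cite{Oi}; the definitions are recalled in Section \ref{sec:ssc}.
To each simple supercuspidal representation $\pi$ of $G$ we attach the simple supercuspidal representation
\[
\tau:=\pi^{\GL_{2n}}_{\omega_{0},b,\eta}
\]
of $\GL_{2n}(F)$ given by the following table:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}\hline
\G&\pi&b&\eta\\ \hline
\Sp_{2n}&\pi_{\xi,\kappa,a}&4a\epsilon^{\kappa}&\xi\,\omega_{0}(-1)\,\mfg\\
\SO_{2n}^{\mu}&\pi_{\xi,a}&(-1)^{n-1}a^{2}\epsilon_{\mu}^{-1}&\xi\,\mfg\\
\SO_{2n+2}&\pi_{\xi,\kappa,a,\zeta}&(-1)^{n-1}4a\epsilon^{\kappa}&\xi\zeta\,\omega_{0}(-1)\,\mfg\\
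\SO_{2n+2}^{\ur}&\pi_{\xi,\kappa,a,\zeta}&(-1)^{n-1}8a\epsilon^{\kappa}&-\xi\zeta\,\omega_{0}(-1)\,\mfg\\ \hline
\end{array}
\end{equation}
Here $\xi,\zeta\in\{\pm1\}$, $\kappa\in\{0,1\}$, and $a\in k^{\times}$.
The quadratic character $\omega_{0}$, the normalized Gauss sum $\mfg$, and the constants $\epsilon$, $\epsilon_{\mu}$ are defined at the end of this introduction.
We write $\omega_{\tau}$ for the central character of $\tau$.

\begin{thm}[Main theorem; {\cite[Theorem 1.1]{Oi}}]\label{thm:main}
Let $\pi$ be a simple supercuspidal representation of $G$, and let $\tau$ be as above.
\begin{description}
\item[The case where $\G=\Sp_{2n}$]
The $L$-packet of $\pi$ has two elements and is the $\G_{\ad}(F)$-orbit of $\pi$.
Its endoscopic lift is parabolically induced from $\tau\boxtimes\omega_{\tau}$.
\item[The case where $\G=\SO_{2n}^{\mu}$]
The $L$-packet of $\pi$ has one element.
Its endoscopic lift is $\tau$.
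\item[The case where $\G=\SO_{2n+2}^{(\ur)}$]
The $L$-packet of $\pi$ has two elements and is the $\G_{\ad}(F)$-orbit of $\pi$.
Its endoscopic lift is parabolically induced from
\[
\tau\boxtimes\omega_{\tau}\chi\mu_{\G}\boxtimes\chi,
\qquad\text{where}\quad
\chi:=\begin{cases}\one&\text{if }\zeta=1,\\ \mu_{\ur}&\text{if }\zeta=-1.\end{cases}
\]
\end{description}
The packets with two elements are $\{\pi_{\xi,0,a},\pi_{\xi,1,a\epsilon^{-1}}\}$ and $\{\pi_{\xi,0,a,\zeta},\pi_{\xi,1,a\epsilon^{-1},\zeta}\}$.
\end{thm}

The values in \eqref{eq:table} are those found in \cite[Sections 7.3 and 8.2]{Oi}.
Let us describe the earlier proofs and the works from which we borrow.
\begin{itemize}
\item
Oi expresses characters and twisted characters as Kloosterman sums, computes transfer factors, and compares the two sides of endoscopic character relations.
He also uses formal degrees, the generic packet conjecture, and the theta correspondence.
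\item
Adrian and Kaplan \cite{AK1,AK2} computed Rankin--Selberg $\gamma$-factors for the split groups.
Adrian, Henniart, Kaplan, and Oi \cite{AHKO} combined such computations with the formal degree conjecture to obtain another proof for split special orthogonal groups, which also covers $p=2$.
\item
The closest works are those of Blondel, Henniart, and Stevens \cite{BHS2} for $\Sp_{2n}$, and of Tam \cite{Tam}, who treats epipelagic representations of all classical groups and recovers Oi's lifts.
They consider parabolic induction from $\GL_{r}(F)\times G$, as we do.
They find the reducibility points by constructing covers from semisimple strata, invoking the structure theorem for the associated Hecke algebras, and computing the quadratic relations of two generators.
They then apply M{\oe}glin's criterion.
The rule that the inducing character for $\GL_{2n}$ extends the square of the one for $G$ goes back to \cite{BHS1}.
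Our numbers $Z_{0}$ and $Z_{1}$ below play the part of the coefficients of their two quadratic relations, where a quadratic Gauss sum also appears.
\item
The integral of Section \ref{sec:integral} is the one introduced by Shahidi \cite{Sha} and Goldberg--Shahidi \cite{GS} to study residues of intertwining operators.
There, and in \cite{Spa,Li}, it is converted into a pairing of orbital integrals.
For the Siegel parabolic subgroup, Murnaghan and Repka \cite{MR} proved the non-vanishing of such residues by using explicit inducing data.
\end{itemize}

Our observation is that, for simple supercuspidal representations, Shahidi's integral can be evaluated as it stands.
No covers, Hecke algebras, character formulas, or formal degrees are needed, and it does not matter whether $p$ divides $n$.
Apart from the construction of the representations and standard facts on induction, we use only the local Langlands correspondence for general linear groups and the two general theorems of Arthur quoted in Section \ref{sec:Arthur}.
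The proof has three steps.

\textbf{Step 1. Reduce to an integral:}\quad
By Arthur's normalization of intertwining operators, the parameter of $\tau$ occurs in $\phi$ as soon as the standard intertwining operator for $\tau|\det|^{s}\boxtimes\pi$ has a pole at $s=0$.
One matrix coefficient $Z(s)$ of this operator is an integral, over a unipotent radical, of the product of the two inducing characters.

\textbf{Step 2. Evaluate the integral:}\quad
As in the usual evaluation of local Gauss sums, most of the domain cancels when we integrate over cosets of small subgroups.
What remains is
\[
Z(s)=\frac{Z_{0}+Z_{1}q^{-s}}{1-q^{-2s}}.
\]
The number $Z_{0}$ is the integral of a constant, and $Z_{1}$ is a quadratic Gauss sum.
The value of $\eta$ in \eqref{eq:table} makes $Z_{1}/Z_{0}$ positive, so there is a pole.
For $\SO_{2n+2}^{(\ur)}$ we also use the same integral with $\chi$ in place of $\tau$; its integrand is then non-negative.
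The rest of $\phi$ is read off from $\det\phi$.

\textbf{Step 3. Determine the $L$-packet:}\quad
The parameter gives the size of the packet, so it suffices to find one $\G_{\ad}(F)$-conjugate of $\pi$ different from $\pi$ when this size is two.

\medbreak
\noindent{\bfseries Organization of this paper.}\quad
Section \ref{sec:ssc} describes $\pi$ and $\tau$ by means of a single matrix $\beta$.
Section \ref{sec:Arthur} quotes Arthur's results.
Sections \ref{sec:integral}, \ref{sec:lift}, and \ref{sec:packet} carry out the three steps.

\medbreak
\noindent{\bfseries Notation.}
\begin{description}
\item[$p$-adic field]
Let $\mcO$ be the ring of integers of $F$, $\mfp=\varpi\mcO$ its maximal ideal, and $q:=|k|$.
We embed $k^{\times}$ in $\mcO^{\times}$ by Teichm\"uller representatives.
The valuation $\nu$ of $F$ is normalized by
\[
\nu(\varpi)=2n.
\]
\item[quadratic extensions]
We fix a non-square $\epsilon\in k^{\times}$ and a root of unity $\tilde{\epsilon}\in F(\sqrt{\epsilon})$, of order prime to $p$, with norm $\epsilon$.
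We define $\epsilon_{\mu}\in\{1,\epsilon\}$ by requiring that $\mu$ correspond to $F(\sqrt{\varpi\epsilon_{\mu}})$.
\item[characters]
Let $\psi$ be an additive character of $F$ which is trivial on $\mfp$ but not on $\mcO$.
Let $\omega_{0}$ be the character of $k^{\times}$ of order two, and put $\mfg:=q^{-1/2}\sum_{x\in k^{\times}}\omega_{0}(x)\psi(x)$.
Then
\begin{equation}\label{eq:Gauss}
\mfg^{2}=\omega_{0}(-1),\qquad
\sum_{x\in k}\psi(cx^{2})=q^{1/2}\omega_{0}(c)\mfg\quad(c\in k^{\times}).
\end{equation}
\end{description}

\section{Simple supercuspidal representations of classical groups}\label{sec:ssc}

\subsection{Valuations and Iwahori subgroups}\label{subsec:Iwahori}
Let $(V,\lan\ ,\ \ran)$ be the symplectic or quadratic space defining $\G$, with standard basis $e_{1},e_{2},\ldots$.
For a linear map $A$ between non-degenerate subspaces of $V$, we write $A^{*}$ for its adjoint.
Put $\Gamma:=\frac12+\Z$ if $\G=\Sp_{2n}$, and $\Gamma:=\Z$ otherwise.
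In each case below we choose $\nu(e_{i})\in\Gamma$ and extend $\nu$ to $V$ so that the standard basis is \textit{adapted}.
By this we mean that
\begin{itemize}
\item $\nu(\sum x_{i}e_{i})=\min_{i}(\nu(x_{i})+\nu(e_{i}))$, and
\item for each $i$ there is exactly one $j$ with $\lan e_{i},e_{j}\ran\neq0$, and it satisfies $\nu(\lan e_{i},e_{j}\ran)=\nu(e_{i})+\nu(e_{j})$.
\end{itemize}
Let $A$ be a linear map from a subspace with adapted basis $(f_{j})$ to a subspace with adapted basis $(f'_{i})$.
We put
\[
\nu(A):=\min_{x\neq0}\bigl(\nu(Ax)-\nu(x)\bigr)=\min_{i,j}\bigl(\nu(A_{ij})+\nu(f'_{i})-\nu(f_{j})\bigr)\in\Z\cup\{\infty\}.
\]
The symbol $O(d)$ stands for any linear map $A$ with $\nu(A)\geq d$.
The definitions give
\[
\nu(\lan x,y\ran)\geq\nu(x)+\nu(y),\qquad \nu(AA')\geq\nu(A)+\nu(A'),\qquad \nu(A^{*})=\nu(A).
\]

\begin{lem}\label{lem:dual}
Let $d\in\Z$.
We have $\psi(\tr(AA'))=1$ for all $A'=O(d)$ if and only if $A=O(1-d)$.
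\end{lem}

\begin{proof}
If $A=O(1-d)$, then $AA'=O(1)$ has its diagonal entries in $\mfp$.
If $\nu(A)\leq-d$, choose an entry $A_{ij}$ at which $\nu(A)$ is attained.
For $c\in\mcO$, the matrix $A'$ whose only non-zero entry is $A'_{ji}=cA_{ij}^{-1}$ is $O(d)$, and $\tr(AA')=c$.
\end{proof}

The numbers $\nu(e_{i})/2n$ chosen below describe the barycenter of the standard alcove.
Accordingly, the pro-unipotent radical of the standard Iwahori subgroup is
\[
I^{+}=\{y\in G\mid y=1+O(1)\}
\]
(see \cite{Lem} for the comparison of filtrations).
As $p\neq2$, every isometry of the form $1+O(1)$ has determinant $1$, and so lies in $I^{+}$.

A simple supercuspidal representation has the form $\pi=\cInd_{K}^{G}\lambda$, where $\lambda$ is a character of a compact open subgroup $K\supset\pm I^{+}$.
It is irreducible by \cite[Proposition 9.3]{GR} and \cite[Proposition 2.4]{RY}.
In all cases
\[
\lambda(-1)=\xi,\qquad \lambda(y)=\psi\bigl(\tr(B(y-1))\bigr)\quad(y\in I^{+})
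\]
for a matrix $B=O(-1)$.
We specify $K$ and $B$ below, with the convention that $B$ kills the basis vectors which are not mentioned.
We put
\[
\beta:=B-B^{*},\qquad W:=\operatorname{Im}\beta,\qquad V_{0}:=\operatorname{Ker}\beta.
\]
Then $\beta^{*}=-\beta$.
Since $(y-1)^{*}=-(y-1)+O(2)$ for $y\in I^{+}$, we have
\begin{equation}\label{eq:lambda}
\lambda(y)=\psi\bigl(\tfrac12\tr(\beta(y-1))\bigr)\qquad(y\in I^{+}).
\end{equation}

\subsection{The case of $\Sp_{2n}$}
Here $\lan e_{i},e_{2n+1-i}\ran=(-1)^{i-1}$ and $\nu(e_{i}):=n+\frac12-i$.
For $\pi_{\xi,\kappa,a}$ we have $K=\pm I^{+}$ and
\[
Be_{i}=e_{i+1}\ (i<n),\qquad Be_{n}=\epsilon^{\kappa}e_{n+1},\qquad Be_{2n}=a\varpi^{-1}e_{1}.
\]
Hence $W=V$, and
\[
\beta e_{i}=e_{i+1}\ (i\neq n,2n),\qquad \beta e_{n}=2\epsilon^{\kappa}e_{n+1},\qquad \beta e_{2n}=2a\varpi^{-1}e_{1}.
\]

\subsection{The case of $\SO_{2n}^{\mu}$}
Put $e'_{i}:=e_{2n+1-i}$ for $i<n$.
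The form is given by $\lan e_{i},e'_{i}\ran=\lan e_{n},e_{n}\ran=1$ and $\lan e_{n+1},e_{n+1}\ran=-\varpi\epsilon_{\mu}$.
We put $\nu(e_{i})=-\nu(e'_{i}):=n-i$ for $i<n$, $\nu(e_{n}):=0$, and $\nu(e_{n+1}):=n$.
For $\pi_{\xi,a}$ we have $K=\pm I^{+}$ and
\[
Be_{i}=e_{i+1}\ (i<n),\qquad Be_{n+1}=ae_{1}.
\]
Hence $W=V$, and
\begin{gather*}
\beta e_{i}=e_{i+1}\ (i<n),\qquad \beta e_{n}=-e'_{n-1},\qquad \beta e'_{i}=-e'_{i-1}\ (1<i<n),\\
\beta e'_{1}=a(\varpi\epsilon_{\mu})^{-1}e_{n+1},\qquad \beta e_{n+1}=ae_{1}.
\end{gather*}

\subsection{The case of $\SO_{2n+2}^{(\ur)}$}\label{subsec:SO}
For $i\leq n$, put $e'_{i}:=e_{2n+3-i}$, so that $\lan e_{i},e'_{i}\ran=1$.
The plane $H:=Fe_{n+1}\oplus Fe_{n+2}$ has Gram matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ in the split case and $\diag(1,-\epsilon)$ in the non-split case.
In the latter case we identify $H$ with $F(\sqrt{\epsilon})$ by $e_{n+1}=1$ and $e_{n+2}=\sqrt{\epsilon}$, so that $\lan x,x\ran$ is the norm of $x$.
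We put $\nu(e_{i})=-\nu(e'_{i}):=n+1-i$ for $i\leq n$, and $\nu(e_{n+1})=\nu(e_{n+2}):=0$.
For $\pi_{\xi,\kappa,a,\zeta}$ we have
\[
Be_{i}=e_{i+1}\ (i<n),\qquad Be_{n}=u_{1},\qquad Be'_{2}=a\varpi^{-1}e_{1},
\]
where $u_{1}:=e_{n+1}+\epsilon^{\kappa}e_{n+2}$ in the split case and $u_{1}:=2\tilde{\epsilon}^{\kappa}\in H$ in the non-split case.
Thus $\lan u_{1},u_{1}\ran$ equals $2\epsilon^{\kappa}$ and $4\epsilon^{\kappa}$, respectively.

We complete $u_{1}$ to an orthogonal basis $u_{1},z_{1}$ of $\mcO e_{n+1}\oplus\mcO e_{n+2}$, and put
\[
u_{2}:=e'_{1}-a\varpi^{-1}e_{1},\qquad z_{2}:=e'_{1}+a\varpi^{-1}e_{1}.
\]
Replacing $e_{n+1},e_{n+2},e_{1},e'_{1}$ by $u_{1},z_{1},u_{2},z_{2}$ gives another adapted basis of $V$, with $\nu(u_{1})=\nu(z_{1})=0$ and $\nu(u_{2})=\nu(z_{2})=-n$.
We find $\beta z_{1}=\beta z_{2}=0$ and
\begin{gather*}
\beta e_{i}=e_{i+1}\ (2\leq i<n),\qquad \beta e_{n}=u_{1},\qquad \beta u_{1}=-\lan u_{1},u_{1}\ran e'_{n},\\
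\beta e'_{i}=-e'_{i-1}\ (2<i\leq n),\qquad \beta e'_{2}=-u_{2},\qquad \beta u_{2}=-2a\varpi^{-1}e_{2}.
\end{gather*}
Hence $V_{0}=Fz_{1}\oplus Fz_{2}$, and the other $2n$ basis vectors span $W$.

Let $r_{i}$ be the reflection in $z_{i}$.
The definition of $\pi_{\xi,\kappa,a,\zeta}$ is completed by
\[
K=\lan-1,r_{1}r_{2}\ran I^{+},\qquad\lambda(r_{1}r_{2})=\zeta.
\]
(The involution $r_{1}r_{2}$ fixes $u_{1}$ and sends $e_{1}$ to $-a^{-1}\varpi e'_{1}$; it is the extra generator of the inducing subgroup in \cite[Sections 2.6 and 2.7]{Oi}.)
The group $D:=\lan-1,r_{1},r_{2}\ran\cong(\Z/2\Z)^{3}$ preserves $\nu$ and commutes with $\beta$.
We may therefore extend $\lambda$ to a character of $DI^{+}$ by
\begin{equation}\label{eq:extension}
\lambda(r_{1}):=1,\qquad\lambda(r_{2}):=\zeta.
\end{equation}
In particular, $\pi$ is invariant under the full orthogonal group.

\subsection{The case of $\GL_{2n}$}\label{subsec:GL}
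The above formulas show that, in every case, $V$ is the orthogonal sum of $W$ and $V_{0}$.
Moreover, $\beta$ permutes cyclically the $2n$ lines spanned by an adapted basis of $W$, it lowers $\nu$ by exactly one on $W$, and
\[
\beta^{2n}=b\varpi^{-1}\quad\text{on }W
\]
with $b$ as in \eqref{eq:table}.
We write $\beta$ also for $\beta|_{W}$, and put $\varphi:=(\beta|_{W})^{-1}$, so that $\varphi^{*}=-\varphi$.
Applying the powers of $\varphi$ to one basis vector, we obtain vectors $w_{i}\in W$ $(i\in\Gamma)$ with
\begin{equation}\label{eq:w}
\nu(w_{i})=i,\qquad \varphi w_{i}=w_{i+1},\qquad \lan w_{i},w_{j}\ran\neq0\iff i+j\in2n\Z.
\end{equation}
Any $2n$ consecutive $w_{i}$ form an adapted basis of $W$.
We regard endomorphisms of $W$ also as maps $W\to V$.

Let $\sigma\in K$ be the element which is $-1$ on $W$ and $1$ on $V_{0}$.
Then $\lambda(\sigma)$ is $\xi$ in the first two rows of \eqref{eq:table} and $\xi\zeta$ in the last two.
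So the last column reads
\begin{equation}\label{eq:eta}
\eta=\lambda(\sigma)\varepsilon_{\G}\mfg,\qquad
\varepsilon_{\G}:=\begin{cases}
\omega_{0}(-1)&\text{if }\G=\Sp_{2n}\text{ or }\SO_{2n+2},\\
1&\text{if }\G=\SO_{2n}^{\mu},\\
-\omega_{0}(-1)&\text{if }\G=\SO_{2n+2}^{\ur}.
\end{cases}
\end{equation}

Let $\mfK\subset\GL(W)$ be the group of all $c\varphi^{j}(1+A)$ with $c\in k^{\times}$, $j\in\Z$, and $A=O(1)$.
We define a unitary character of $\mfK$ by
\[
\Lambda\bigl(c\varphi^{j}(1+A)\bigr):=\omega_{0}(c)\,\eta^{j}\,\psi\bigl(\tr(\beta A)\bigr).
\]
In a basis $w_{i},w_{i-1},\ldots,w_{i-2n+1}$, the elements $1+O(1)$ form the pro-unipotent radical of the standard Iwahori subgroup, and
\[
\varphi=\begin{pmatrix}0&I_{2n-1}\\ \varpi b^{-1}&0\end{pmatrix},\qquad
\tr(\beta A)=A_{12}+\cdots+A_{2n-1,2n}+b\varpi^{-1}A_{2n,1}.
\]
Thus $\cInd_{\mfK}^{\GL(W)}\Lambda$ is, by definition, the representation $\tau=\pi^{\GL_{2n}}_{\omega_{0},b,\eta}$.

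For $Y\in\mfK$, multiplication by $Y$ adds exactly $\nu(Y)$ to valuations, and $|\det Y|=q^{-\nu(Y)}$.
From $\beta^{*}=-\beta$ and $\eta^{2}=\omega_{0}(-1)$ we get
\begin{equation}\label{eq:selfdual}
\Lambda(Y^{*})=\Lambda(Y)^{-1}\qquad(Y\in\mfK).
\end{equation}
In particular, $\omega_{\tau}$ is a ramified quadratic character.

\begin{lem}\label{lem:commute}
Let $T\colon W\to V$ be a non-zero linear map and $j:=\nu(T)$.
Then $\beta T-T\beta=O(j)$ if and only if $T=x\varphi^{j}+O(j+1)$ for some $x\in k^{\times}$.
\end{lem}

\begin{proof}
The ``if'' part is clear.
Conversely, the condition says that $T=\beta T\varphi+O(j+1)$.
Since $\beta T\varphi$ has values in $W$, after changing $T$ by $O(j+1)$ we may assume that $Tw_{i}=x_{i}w_{i+j}$ with $x_{i}\in\mcO$.
Then $\beta T\varphi w_{i}=x_{i+1}w_{i+j}$.
Hence all the $x_{i}$ are congruent modulo $\mfp$, and they are units because $\nu(T)=j$.
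\end{proof}

\section{Arthur's local classification theorem}\label{sec:Arthur}

By an \textit{orbit} we mean an orbit of irreducible representations of $G$ under the full isometry group of $V$.
Its character is the average of the characters of its (one or two) members.

\begin{thm}[{\cite[Theorems 1.5.1 and 2.2.1]{Art}}]\label{thm:Arthur}
The tempered orbits are partitioned into $L$-packets $\widetilde{\Pi}_{\phi}$, indexed by the $L$-parameters $\phi$ which are bounded on $W_{F}$, up to isomorphism of representations.
The order of $\widetilde{\Pi}_{\phi}$ equals that of
\[
\mathcal{S}_{\phi}:=\pi_{0}\bigl(\operatorname{Cent}_{\widehat{\G}}(\operatorname{Im}\phi)/Z_{\widehat{\G}}\bigr).
\]
The sum of the characters of the orbits in $\widetilde{\Pi}_{\phi}$ is constant on strongly regular stable conjugacy classes.
\end{thm}

Let $\pi$ be a supercuspidal representation of $G$ with parameter $\phi$, and $\rho$ a unitary supercuspidal representation of $\GL_{r}(F)$ with parameter $\phi_{\rho}$.
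Let $\widetilde{G}$ be the group of the same type as $G$ obtained by adding $r$ hyperbolic planes to $V$.
Let $P=MN$ and $\bar{P}=M\bar{N}$ be opposite parabolic subgroups of $\widetilde{G}$ with $M=\GL_{r}(F)\times G$.
The standard intertwining operator between the normalized inductions is
\begin{gather*}
J(s)\colon\nInd_{P}^{\widetilde{G}}(\rho|\det|^{s}\boxtimes\pi)\to\nInd_{\bar{P}}^{\widetilde{G}}(\rho|\det|^{s}\boxtimes\pi),\\
(J(s)f)(x):=\int_{\bar{N}}f(\bar{n}x)\,d\bar{n}.
\end{gather*}
After pairing with a smooth vector, the integral converges absolutely for $\operatorname{Re}s\gg0$, and $J(s)$ is rational in $q^{-s}$ (\cite[Section IV.1]{Wal}).

\begin{thm}[{\cite[Proposition 2.3.1]{Art}}]\label{thm:normalization}
The operator
\[
L(s,\phi_{\rho}\otimes\phi)^{-1}L(2s,\wedge^{2}\phi_{\rho})^{-1}J(s)
\]
is holomorphic at $s=0$.
\end{thm}

Arthur proves that his normalized operator is unitary, hence holomorphic, on the imaginary axis.
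It differs from the operator above by $\varepsilon$-factors and by $L(1+s,\phi_{\rho}\otimes\phi)L(1+2s,\wedge^{2}\phi_{\rho})$, which have neither a zero nor a pole at $s=0$.
The same result is often stated as a formula for Plancherel measures; see \cite[Appendix C]{GI}.

\begin{cor}\label{cor:criterion}
Assume that $r=1$ or that the central character of $\rho$ is nontrivial.
If $J(s)$ has a pole at $s=0$, then $\phi_{\rho}$ is a direct summand of $\phi$.
\end{cor}

\begin{proof}
The $L$-factor of a representation of $W_{F}\times\SL_{2}(\C)$ which is bounded on $W_{F}$ has a pole at $0$ only if the representation contains the trivial one.
The irreducible representation $\phi_{\rho}$ is not symplectic, since it has dimension one or nontrivial determinant.
Thus $L(2s,\wedge^{2}\phi_{\rho})$ is regular at $0$.
By Theorem \ref{thm:normalization}, $\phi_{\rho}\otimes\phi$ contains the trivial representation, so $\phi_{\rho}\subset\phi^{\vee}\cong\phi$.
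\end{proof}

\section{A matrix coefficient of the intertwining operator}\label{sec:integral}

From now on, $\pi=\cInd_{K}^{G}\lambda$ is simple supercuspidal and $\phi$ is its $L$-parameter.
We realize $\GL_{r}(F)$ as $\GL(U)$ for a non-degenerate subspace $U\subset V$, in the following two situations.
\begin{itemize}
\item[(A)] $U=W$ and $\rho=\tau$, with $\mfK$ and $\Lambda$ as in Section \ref{subsec:GL}.
\item[(B)] $\G=\SO_{2n+2}^{(\ur)}$, $U=Fz_{1}$, $\mfK=F^{\times}$, and $\rho=\Lambda=\chi$ is the unramified character with $\chi(\varpi)=\zeta$.
\end{itemize}
Both satisfy \eqref{eq:selfdual} and the assumption of Corollary \ref{cor:criterion}.
We extend $\Lambda$ by zero to $\GL(U)$.
We also extend $\lambda$ by zero to the isometry group of $V$, after first applying \eqref{eq:extension} when $\G=\SO_{2n+2}^{(\ur)}$.

Let $\widetilde{G}$ be defined by the space $U\oplus V\oplus U$ with the form
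\[
\lan(x,v,y),(x',v',y')\ran:=\lan v,v'\ran-\lan x,y'\ran-\lan y,x'\ran,
\]
and let $P$ be the stabilizer of the first summand.
We put $\bfm(A,g):=\diag(A,g,A^{*-1})$.
The groups $N$ and $\bar{N}$ consist of the matrices
\[
\bfn(X,Y):=\begin{pmatrix}1&X^{*}&Y\\0&1&X\\0&0&1\end{pmatrix},\qquad
\bar{\bfn}(X,Y):=\begin{pmatrix}1&0&0\\X&1&0\\Y&X^{*}&1\end{pmatrix},
\]
where $X\colon U\to V$ and $Y\colon U\to U$ satisfy
\[
Y+Y^{*}=X^{*}X.
\]
We abbreviate $\bar{\bfn}(X,Y)$ to $(X,Y)$.
The group law is
\[
(X,Y)(X_{1},Y_{1})=(X+X_{1},\,Y+X^{*}X_{1}+Y_{1}).
\]
The measure $d\bar{n}$ is the product of additive Haar measures in $X$ and in the skew-adjoint part $Y-\frac12X^{*}X$ of $Y$.

Let $\bfw$ be the isometry which exchanges the two copies of $U$.
When $Y$ is invertible, we put
\[
g=g(X,Y):=1-XY^{-1}X^{*}.
\]
Then $gXY^{*-1}=-XY^{-1}$ and $Y^{*-1}X^{*}g=-Y^{-1}X^{*}$.
Multiplying out with these identities, we obtain
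\begin{equation}\label{eq:Bruhat}
\bar{\bfn}(X,Y)=\bfn(XY^{-1},Y^{-1})\,\bfm(Y^{*-1},g)\,\bfw\,\bfn(XY^{*-1},Y^{-1}).
\end{equation}
In particular, $g$ is an isometry of $V$.

The modulus character of $P$ has the form $\delta(\bfm(A,g))=|\det A|^{e}$ for a constant $e$.
We define
\[
\mcF(X,Y):=\Lambda(Y)\,\lambda\bigl(g(X,Y)\bigr),\qquad d^{\times}\bar{n}:=|\det Y|^{-e/2}\,d\bar{n}.
\]
For $t\in\mfK$, conjugation by $\bfm(t^{-1},1)$ is the substitution
\begin{equation}\label{eq:scaling}
(X,Y)\mapsto(Xt,\,t^{*}Yt).
\end{equation}
It multiplies $d\bar{n}$ by $|\det t|^{e}$, so it preserves $d^{\times}\bar{n}$.
It does not change $g$, so it preserves $\mcF$ by \eqref{eq:selfdual}.

\begin{prop}\label{prop:Z}
The integral
\[
Z(s):=\int_{\nu(XY^{*-1})\geq0,\ \nu(Y^{-1})\geq0}\mcF(X,Y)\,|\det Y|^{-s}\,d^{\times}\bar{n}
\]
converges absolutely for $\operatorname{Re}s\gg0$ and continues meromorphically.
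If it has a pole at $s=0$, then $\phi_{\rho}$ is a direct summand of $\phi$.
\end{prop}

\begin{proof}
Put $r_{0}:=1$ in (A) and $r_{0}:=r_{1}$ in (B).
Then $\bfw':=\bfm(1,r_{0})\bfw$ lies in $\widetilde{G}$, and $\lambda(r_{0})=1$.
Let $v_{0}\in\rho\boxtimes\pi$ be a unit vector supported on $\mfK\times K$.
Its diagonal matrix coefficient is $\bfm(A,g)\mapsto\Lambda(A)\lambda(g)$.
Let $N_{0}$ be the compact open subgroup of all $\bfn(X,Y)$ with $\nu(X),\nu(Y)\geq0$.
We define a holomorphic section $f_{s}$ with support $P\bfw'N_{0}$ by
\[
f_{s}(x\bfw'n_{0}):=\delta(x)^{1/2}(\rho|\det|^{s}\boxtimes\pi)(x)v_{0}\qquad(x\in P,\ n_{0}\in N_{0}).
\]
The lower left block of an element of $P\bfw'N$ is invertible, so $f_{s}(\bar{\bfn}(X,Y))=0$ unless $Y$ is invertible.
For invertible $Y$, we use \eqref{eq:Bruhat} together with
\[
\bfm(Y^{*-1},g)\bfw=\bfm(Y^{*-1},gr_{0})\bfw',\qquad \Lambda(Y^{*-1})\lambda(gr_{0})=\mcF(X,Y).
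\]
This shows that the inner product of $(J(s)f_{s})(1)$ with $v_{0}$ is $Z(s)$.
Now apply Corollary \ref{cor:criterion}.
\end{proof}

\section{Endoscopic lifting of simple supercuspidal representations}\label{sec:lift}

\subsection{The constituent of dimension $2n$}
In this subsection we are in situation (A).
For $d\in\Z$, let $\bar{N}_{d}$ be the compact open subgroup of all $(X_{1},Y_{1})\in\bar{N}$ with $X_{1}=O(d)$ and $Y_{1}=O(2d)$.
Every $X_{1}=O(d)$ occurs in it, since we may take $Y_{1}=\frac12X_{1}^{*}X_{1}$.
The following lemma is the heart of the proof.

\begin{lem}\label{lem:key}
Let $(X,Y)\in\bar{N}$ satisfy $Y\in\mfK$ and $2\nu(X)\leq\nu(Y)$.
Put $v:=\nu(X)$ and $d:=1+\nu(Y)-v$.
\begin{enumerate}
\item Every $(X',Y')\in(X,Y)\bar{N}_{d}$ satisfies $Y'\in\mfK$, $\nu(Y')=\nu(Y)$, and $\nu(X')=v$.
\item If $X=x\varphi^{v}+O(v+1)$ for some $x\in k^{\times}$, then $2v=\nu(Y)$ and $\mcF$ is constant on $(X,Y)\bar{N}_{d}$.
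\item Otherwise, the integral of $\mcF$ over $(X,Y)\bar{N}_{d}$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Put $T:=XY^{*-1}$ and $(X',Y'):=(X,Y)(X_{1},Y_{1})$ with $(X_{1},Y_{1})\in\bar{N}_{d}$.
The assumptions give
\begin{equation}\label{eq:estimates}
\nu(T)=1-d,\qquad Y^{-1}=O(2-2d),\qquad X_{1}=O(d),\qquad Y_{1}=O(2d).
\end{equation}
Hence
\[
\alpha:=Y^{-1}Y'=1+T^{*}X_{1}+Y^{-1}Y_{1}=1+T^{*}X_{1}+O(2),
\]
where $T^{*}X_{1}=O(1)$.
Together with $d>v$, this proves (1).

We next compare $g(X',Y')$ with $g(X,Y)$.
We have
\[
\bfn(T,Y^{-1})\,\bar{\bfn}(X_{1},Y_{1})=
\begin{pmatrix}\alpha&T^{*}+Y^{-1}X_{1}^{*}&\ast\\ X_{1}+TY_{1}&1+TX_{1}^{*}&\ast\\ \ast&\ast&\ast\end{pmatrix}.
\]
As $\alpha$ is invertible, Gaussian elimination shows that this element lies in $\bar{N}\bfm(\alpha,h)N$, where
\[
h:=1+TX_{1}^{*}-(X_{1}+TY_{1})\alpha^{-1}(T^{*}+Y^{-1}X_{1}^{*}).
\]
Multiply \eqref{eq:Bruhat} on the right by $\bar{\bfn}(X_{1},Y_{1})$ and use $\bfw\bar{N}=N\bfw$.
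Comparing the Levi component with that in \eqref{eq:Bruhat} for $(X',Y')$, we get
\[
g(X',Y')=g(X,Y)\,h.
\]
By \eqref{eq:estimates}, $h=1+TX_{1}^{*}-X_{1}T^{*}+O(2)$, so $h\in I^{+}$.
Taking adjoints gives $\tr(\beta TX_{1}^{*})=-\tr(\beta X_{1}T^{*})$.
Thus $\lambda(h)=\psi(-\tr(T^{*}\beta X_{1}))$ by \eqref{eq:lambda}, while $\Lambda(\alpha)=\psi(\tr(\beta T^{*}X_{1}))$.
Therefore
\[
\mcF(X',Y')=\mcF(X,Y)\cdot\psi\bigl(\tr((\beta T^{*}-T^{*}\beta)X_{1})\bigr).
\]

The last factor is a character of $\bar{N}_{d}$.
By Lemma \ref{lem:dual} and taking adjoints, it is trivial if and only if $\beta T-T\beta=O(1-d)$.
By Lemma \ref{lem:commute}, and since $X=TY^{*}$ with $Y^{*}\in\mfK$, this holds if and only if $X=x\varphi^{v}+O(v+1)$ for some $x\in k^{\times}$.
This proves (3) and the constancy in (2).
Finally, in case (2) we have $X^{*}X=\pm x^{2}\varphi^{2v}+O(2v+1)$, so $2v=\nu(Y+Y^{*})\geq\nu(Y)$.
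\end{proof}

For $m\geq0$, we put
\[
Z_{m}:=\int_{Y\in\mfK,\ \nu(Y)=-m,\ 2\nu(X)\geq-m}\mcF(X,Y)\,d^{\times}\bar{n}.
\]

\begin{cor}\label{cor:series}
We have $Z(s)=(Z_{0}+Z_{1}q^{-s})/(1-q^{-2s})$.
\end{cor}

\begin{proof}
The integrand of $Z(s)$ vanishes unless $Y\in\mfK$.
If $Y\in\mfK$ and $\nu(Y)=-m$, then $|\det Y|=q^{m}$, and the domain of $Z(s)$ is given by $m\geq0$ and $\nu(X)\geq-m$.
By Lemma \ref{lem:key}, for each $v$ with $2v<-m$, the part where $\nu(X)=v$ is a union of cosets, each of which contributes zero.
Hence $Z(s)=\sum_{m\geq0}Z_{m}q^{-ms}$.
The substitution \eqref{eq:scaling} with $t=\varphi$ shows that $Z_{m+2}=Z_{m}$.
\end{proof}

\begin{lem}\label{lem:Z0}
We have $Z_{0}\in\omega_{0}(2)\lambda(\sigma)\cdot\R_{>0}$.
\end{lem}

\begin{proof}
On the domain of $Z_{0}$ we have $Y=c+O(1)$ with $c\in k^{\times}$.
So $X^{*}X=2c+O(1)$, and $\nu(X)=0$.
By Lemma \ref{lem:key}, only the $\bar{N}_{1}$-cosets on which $X=x+O(1)$ with $x\in k^{\times}$ contribute, and $\mcF$ is constant on each of them.
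The coset of $(1,\frac12)$ is one such coset.
It thus suffices to show that the constant is always $\omega_{0}(2)\lambda(\sigma)$.

Each such coset contains a point with $X=x$, and by \eqref{eq:scaling} we may assume that $X=1$.
Then $Y=\frac12(1+A)$ with $A=Y-Y^{*}=O(1)$.
The isometry $g$ is the identity on $V_{0}$, and on $W$ it equals $1-2(1+A)^{-1}=-(1-2A+O(2))$.
Hence
\[
\mcF(X,Y)=\omega_{0}(2)\psi\bigl(\tr(\beta A)\bigr)\cdot\lambda(\sigma)\psi\bigl(-\tr(\beta A)\bigr)=\omega_{0}(2)\lambda(\sigma).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:Z1}
We have $Z_{1}\in\omega_{0}(2)\eta^{-1}\varepsilon_{\G}\mfg\cdot\R_{>0}$.
\end{lem}

\begin{proof}
The domain of $Z_{1}$ consists of the pairs with $X=O(0)$ and
\[
Y=c\beta+\tfrac12X^{*}X+A,\qquad c\in k^{\times},\quad A=-A^{*}=O(0).
\]
Here $Y=c\varphi^{-1}\bigl(1+c^{-1}\varphi(\frac12X^{*}X+A)\bigr)$ and $\tr A=0$.
Also $g=1-c^{-1}X\varphi X^{*}+O(2)$ lies in $I^{+}$.
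Therefore
\[
\mcF(X,Y)=\omega_{0}(c)\,\eta^{-1}\,\psi\Bigl(\frac{Q(X)}{2c}\Bigr),
\qquad Q(X):=\tr(XX^{*})-\tr(\beta X\varphi X^{*}).
\]
Modulo $\mfp$, $Q$ is a quadratic form on the $k$-vector space $L$ of maps $X=O(0)$ taken modulo $O(1)$.
It is enough to prove that
\begin{equation}\label{eq:claim}
\sum_{X\in L}\psi\Bigl(\frac{Q(X)}{2c}\Bigr)\in\omega_{0}(2c)\varepsilon_{\G}\mfg\cdot\R_{>0}\qquad\text{for all }c\in k^{\times}.
\end{equation}

Since $V_{0}$ is orthogonal to $W$ and killed by $\beta$, the space $L$ is the orthogonal sum of the maps with values in $W$ and the maps with values in $V_{0}$.
The former are given by $Xw_{i}=x_{i}w_{i}$ with $i\in\Gamma/2n\Z$.
By \eqref{eq:w}, $X^{*}w_{i}=x_{-i}w_{i}$ and $\beta X\varphi w_{i}=x_{i+1}w_{i}$, so
\[
Q(X)=\sum_{i+j\equiv0}x_{i}x_{j}-\sum_{i+j\equiv1}x_{i}x_{j}.
\]
If $\Gamma=\Z$, we rename $x_{0},x_{1},x_{-1},x_{2},x_{-2},\ldots,x_{n}$ as $t_{1},\ldots,t_{2n}$.
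Then
\[
Q(X)=t_{1}^{2}-2t_{1}t_{2}+2t_{2}t_{3}-\cdots-2t_{2n-1}t_{2n}+t_{2n}^{2}=\sum_{l=1}^{2n-1}(-1)^{l-1}(t_{l}-t_{l+1})^{2}.
\]
If $\Gamma=\frac12+\Z$, the substitution $i\mapsto\frac12-i$ interchanges the two congruence conditions, and we get the negative of this form.
By \eqref{eq:Gauss}, two squares with opposite signs contribute the factor $q$, and so does the one-dimensional radical.
Up to a positive factor, the sum over these maps is thus $\omega_{0}(2c)\mfg$ for orthogonal groups and $\omega_{0}(-2c)\mfg$ for $\Sp_{2n}$.
This proves \eqref{eq:claim} when $V_{0}=0$.

For $\SO_{2n+2}^{(\ur)}$, an element of $L$ with values in $V_{0}$ sends $u_{i}$ to $y_{i}z_{i}$ $(i=1,2)$ and kills the other basis vectors of $W$.
Then
\[
Q(X)=\delta_{1}y_{1}^{2}+\delta_{2}y_{2}^{2},\qquad\delta_{i}:=\lan z_{i},z_{i}\ran/\lan u_{i},u_{i}\ran.
\]
We have $\delta_{2}=-1$.
Modulo squares, $\delta_{1}$ is the Gram determinant of $H$, which is $-1$ in the split case and $-\epsilon$ in the non-split case.
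By \eqref{eq:Gauss}, these maps contribute the factor $q\,\omega_{0}(-\delta_{1}\delta_{2})=q\,\varepsilon_{\G}$.
This proves \eqref{eq:claim} in the remaining cases.
\end{proof}

\begin{prop}\label{prop:tau}
The parameter $\phi_{\tau}$ is a direct summand of $\phi$.
\end{prop}

\begin{proof}
By \eqref{eq:eta} and Lemmas \ref{lem:Z0} and \ref{lem:Z1}, both $Z_{0}$ and $Z_{1}$ are positive multiples of $\omega_{0}(2)\lambda(\sigma)$.
So $Z(s)$ has a pole at $s=0$ by Corollary \ref{cor:series}, and Proposition \ref{prop:Z} applies.
\end{proof}

\subsection{The unramified constituent for $\SO_{2n+2}^{(\ur)}$}

\begin{prop}\label{prop:chi}
If $\G=\SO_{2n+2}^{(\ur)}$, then $\chi$ is a direct summand of $\phi$.
\end{prop}

\begin{proof}
We work in situation (B).
An element $(X,Y)$ of $\bar{N}$ is determined by $x:=Xz_{1}\in V$.
We have $2Y=\lan x,x\ran/\lan z_{1},z_{1}\ran$, and $g$ is the reflection in $x$.

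Suppose that $\mcF(X,Y)\neq0$, and write $g=y\gamma$ with $y\in I^{+}$ and $\gamma\in D$.
As $g$ and $\gamma$ have square one, $\lambda(y)=\pm1$.
But $\lambda(y)$ is a $p$-th root of unity, so $\lambda(g)=\lambda(\gamma)$.
The map $h:=\frac12(1+y)=1+O(1)$ is invertible and satisfies $gh=\frac12(g+\gamma)=h\gamma$.
Thus $\gamma$ is a reflection, so it equals $r_{i}$ for some $i\in\{1,2\}$, and $x=t\,hz_{i}$ with $t\in F^{\times}$.
It follows that
\[
\lan x,x\ran\in t^{2}\lan z_{i},z_{i}\ran(1+\mfp),\qquad\nu(Y)=2\nu(X).
\]
Since $\lan z_{1},z_{1}\ran$ is a unit and $\lan z_{2},z_{2}\ran=2a\varpi^{-1}$, we get $\chi(Y)=\lambda(r_{i})$ from \eqref{eq:extension}.
Hence $\mcF(X,Y)=1$.

So $\mcF$ is the characteristic function of an open set, which contains the point $x=z_{1}$.
On this set the domain of $Z(s)$ is given by $|Y|\geq1$.
Let $Z'_{m}$ be the $d^{\times}\bar{n}$-volume of the part where $|Y|=q^{m}$.
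By \eqref{eq:scaling} with $t=\varpi$, we obtain $Z(s)=(Z'_{0}+Z'_{1}q^{-s})/(1-q^{-2s})$ with $Z'_{0}>0$ and $Z'_{1}\geq0$.
Now apply Proposition \ref{prop:Z}.
\end{proof}

\subsection{The $L$-parameter}

\begin{thm}\label{thm:parameter}
We have
\[
\phi\cong\begin{cases}
\phi_{\tau}\oplus\omega_{\tau}&\text{if }\G=\Sp_{2n},\\
\phi_{\tau}&\text{if }\G=\SO_{2n}^{\mu},\\
\phi_{\tau}\oplus\omega_{\tau}\chi\mu_{\G}\oplus\chi&\text{if }\G=\SO_{2n+2}^{(\ur)}.
\end{cases}
\]
\end{thm}

\begin{proof}
The summands found in Propositions \ref{prop:tau} and \ref{prop:chi} leave a complement of dimension at most one.
It is determined by $\det\phi=\mu_{\G}$ and $\det\phi_{\tau}=\omega_{\tau}=\omega_{\tau}^{-1}$.
\end{proof}

\section{Simple supercuspidal $L$-packets}\label{sec:packet}

\subsection{Adjoint orbits}
In this subsection, $\G$ is $\Sp_{2n}$ or $\SO_{2n+2}^{(\ur)}$.
Let $\pi$ be $\pi_{\xi,0,a}$ or $\pi_{\xi,0,a,\zeta}$, and let $\pi'$ be $\pi_{\xi,1,a\epsilon^{-1}}$ or $\pi_{\xi,1,a\epsilon^{-1},\zeta}$ accordingly.

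\begin{prop}\label{prop:adjoint}
The representations $\pi$ and $\pi'$ are conjugate under $\G_{\ad}(F)$, and they are not isomorphic.
\end{prop}

\begin{proof}
For $\Sp_{2n}$, put $t:=\diag(\epsilon I_{n},I_{n})$.
For $\SO_{2n+2}^{(\ur)}$, put $t:=\diag(\epsilon I_{n},t_{H},I_{n})$, where $t_{H}$ is $\diag(\epsilon,1)$ in the split case and multiplication by $\epsilon\tilde{\epsilon}^{-1}$ in the non-split case.
Then $t^{*}t=\epsilon$ and $\epsilon^{-1/2}t\in\G(\overline{F})$, so $t$ defines an element of $\G_{\ad}(F)$.
It preserves $\nu$, and $t^{-1}Bt$ is the matrix $B$ attached to $\pi'$.
The pair $(K,\lambda)$ is determined by $B$, $\xi$, and $\zeta$, because $r_{1}r_{2}=-\sigma$ is determined by $\beta$.
Hence $\pi^{t}\cong\pi'$.

Suppose that $\pi^{t}\cong\pi$.
By Mackey's formula, there is $h\in tG$ such that
\begin{equation}\label{eq:intertwine}
\lambda(hyh^{-1})=\lambda(y)\qquad\text{for all }y\in I^{+}\cap h^{-1}I^{+}h.
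\end{equation}
We have $h^{*}h=hh^{*}=\epsilon$.
Put $T:=h|_{W}$, $T_{0}:=h|_{V_{0}}$, and $j:=\nu(T)$.

We first check that $h=O(j)$.
Since $T^{*}T=\epsilon$, we have $j\leq0$, so $T_{0}T_{0}^{*}=\epsilon-TT^{*}=O(2j)$.
Every $z\in V_{0}$ satisfies $\nu(\lan z,z\ran)=2\nu(z)$, because $\lan z_{1},z_{1}\ran$ and $\varpi\lan z_{2},z_{2}\ran$ are units.
Hence, for $x\in V$,
\[
2\nu(T_{0}^{*}x)=\nu(\lan x,T_{0}T_{0}^{*}x\ran)\geq2\nu(x)+2j.
\]
Thus $T_{0}=O(j)$, and so $h=O(j)$.

Let $S=O(1-j)$ be an endomorphism of $V$.
Both $A:=h^{*}S-S^{*}h$ and $hAh^{-1}=Sh^{*}-hS^{*}$ are skew-adjoint and $O(1)$.
So \eqref{eq:intertwine} applies to $y=(1+A)(1-A)^{-1}$.
By \eqref{eq:lambda}, it says that
\[
\psi\bigl(2\tr(h^{*}\beta S)\bigr)=\psi\bigl(2\tr(\beta h^{*}S)\bigr).
\]
Lemma \ref{lem:dual} gives $\beta h^{*}-h^{*}\beta=O(j)$.
Taking adjoints and restricting to $W$, we get $\beta T-T\beta=O(j)$.
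By Lemma \ref{lem:commute}, there is $x\in k^{\times}$ with
\[
\epsilon=T^{*}T=(-1)^{j}x^{2}\varphi^{2j}+O(2j+1).
\]
This forces $j=0$ and $\epsilon=x^{2}$, which contradicts the choice of $\epsilon$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under the local Langlands correspondence for general linear groups, direct sums of tempered parameters correspond to normalized parabolic induction.
Hence Theorem \ref{thm:parameter} gives the endoscopic lifts.

The summands in Theorem \ref{thm:parameter} are irreducible, self-dual, and pairwise distinct, as $\omega_{\tau}$ is ramified.
The centralizer of $\phi$ in $\widehat{\G}$ therefore consists of the elements of determinant one which act by a sign on each summand.
Its order is $2$, $2$, and $4$ for $\Sp_{2n}$, $\SO_{2n}^{\mu}$, and $\SO_{2n+2}^{(\ur)}$, while $Z_{\widehat{\G}}$ has order $1$, $2$, and $2$.
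By Theorem \ref{thm:Arthur}, $\widetilde{\Pi}_{\phi}$ has order $2$, $1$, and $2$, respectively.
This settles the case of $\SO_{2n}^{\mu}$.

An element of $\G_{\ad}(F)$ preserves each strongly regular stable conjugacy class.
By the stability in Theorem \ref{thm:Arthur} and the linear independence of characters, it permutes the representations occurring in $\widetilde{\Pi}_{\phi}$.
So, in the remaining cases, the packet contains the whole $\G_{\ad}(F)$-orbit of the given representation.
By Proposition \ref{prop:adjoint}, this orbit contains two distinct representations $\pi$ and $\pi'$.
Each of them is invariant under the full isometry group of $V$ (see Section \ref{subsec:SO}), so they are the two elements of $\widetilde{\Pi}_{\phi}$.
Thus the packet and the $\G_{\ad}(F)$-orbit both equal $\{\pi,\pi'\}$.
\end{proof}

\begin{rem}
By \eqref{eq:table}, the representations $\pi_{\xi,0,a}$ of $\Sp_{2n}(F)$ and $\pi_{\xi',a'}$ of $\SO_{2n}^{\mu}(F)$ give the same $\tau$ when $\xi'=\omega_{0}(-1)\xi$ and $a'^{2}=(-1)^{n-1}4a\epsilon_{\mu}$.
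Theorem \ref{thm:parameter} thus also recovers the endoscopic lifting from $\SO_{2n}^{\mu}$ to $\Sp_{2n}$, which is an intermediate step in \cite{Oi}.
\end{rem}

\begin{thebibliography}{AHKO}

\bibitem[AHKO]{AHKO}
M.~Adrian, G.~Henniart, E.~Kaplan, and M.~Oi, \emph{Simple supercuspidal $L$-packets of split special orthogonal groups over dyadic fields}, arXiv:2305.09076.

\bibitem[AK1]{AK1}
M.~Adrian and E.~Kaplan, \emph{The Langlands parameter of a simple supercuspidal representation: symplectic groups}, Ramanujan J. \textbf{50} (2019); arXiv:1803.08881.

\bibitem[AK2]{AK2}
M.~Adrian and E.~Kaplan, \emph{On the Langlands parameter of a simple supercuspidal representation: even orthogonal groups}, Israel J. Math. \textbf{246} (2021); arXiv:1905.09172.

\bibitem[Art]{Art}
J.~Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, Amer. Math. Soc. Colloq. Publ., vol.~61, 2013.

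\bibitem[BHS1]{BHS1}
C.~Blondel, G.~Henniart, and S.~Stevens, \emph{Jordan blocks of cuspidal representations of symplectic groups}, Algebra Number Theory \textbf{12} (2018), no.~10.

\bibitem[BHS2]{BHS2}
C.~Blondel, G.~Henniart, and S.~Stevens, \emph{Simple cuspidal representations of symplectic groups: Langlands parameter}, arXiv:2310.20455.

\bibitem[GI]{GI}
W.~T. Gan and A.~Ichino, \emph{Formal degrees and local theta correspondence}, Invent. Math. \textbf{195} (2014).

\bibitem[GS]{GS}
D.~Goldberg and F.~Shahidi, \emph{On the tempered spectrum of quasi-split classical groups}, Duke Math. J. \textbf{92} (1998).

\bibitem[GR]{GR}
B.~H. Gross and M.~Reeder, \emph{Arithmetic invariants of discrete Langlands parameters}, Duke Math. J. \textbf{154} (2010).

\bibitem[Lem]{Lem}
B.~Lemaire, \emph{Comparison of lattice filtrations and Moy--Prasad filtrations}, J. Lie Theory \textbf{19} (2009).

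\bibitem[Li]{Li}
W.-W. Li, \emph{On a pairing of Goldberg--Shahidi for even orthogonal groups}, Represent. Theory \textbf{17} (2013); arXiv:1203.4714.

\bibitem[MR]{MR}
F.~Murnaghan and J.~Repka, \emph{Reducibility of some induced representations of split classical $p$-adic groups}, Compositio Math. \textbf{114} (1998).

\bibitem[Oi]{Oi}
M.~Oi, \emph{Simple supercuspidal $L$-packets of quasi-split classical groups}, Mem. Amer. Math. Soc. (2024); arXiv:1805.01400.

\bibitem[RY]{RY}
M.~Reeder and J.-K. Yu, \emph{Epipelagic representations and invariant theory}, J. Amer. Math. Soc. \textbf{27} (2014).

\bibitem[Sha]{Sha}
F.~Shahidi, \emph{The notion of norm and the representation theory of orthogonal groups}, Invent. Math. \textbf{119} (1995).

\bibitem[Spa]{Spa}
S.~Spallone, \emph{Residues of intertwining operators for classical groups}, with an appendix by F.~Shahidi, arXiv:0712.1511.

\bibitem[Tam]{Tam}
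G.~K.-F. Tam, \emph{Endoscopic liftings and parameters of epipelagic representations for classical groups}, arXiv:2609.28189; see also arXiv:2311.02812.

\bibitem[Wal]{Wal}
J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu \textbf{2} (2003).

\end{thebibliography}

\end{document}
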